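\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Subsonic-Sonic Limit with Oscillating Bernoulli Function and Entropy]
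{Subsonic-Sonic Limit of Steady Euler Flows with Oscillating Bernoulli Function and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compactness framework of Chen, Huang, and Wang for subsonic-sonic approximate solutions of the steady full Euler equations assumes that the Bernoulli function and the entropy converge almost everywhere. We remove this assumption, in every dimension, for smooth approximate solutions with the usual bounds on the residuals. The velocity and the pressure converge strongly, and the limit solves the Euler equations although the density may oscillate. In two dimensions, the same holds for arbitrary bounded weak solutions, and for forward flows the pressure and the flow direction converge with no condition on the vorticity. In three and more dimensions, the assumption cannot be removed for arbitrary weak solutions: for every large adiabatic exponent, we construct a bounded sequence of irrotational, uniformly subsonic weak solutions whose limit is not a solution.
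\end{abstract}

\keywords{Subsonic-sonic limit, steady flow, full Euler equations, compensated compactness, Bernoulli function, entropy, convex integration}
\subjclass[2020]{35Q31, 35M30, 35L65, 76N10, 76G25, 35D30}
\maketitle

\section{Introduction}

A steady flow of an ideal polytropic gas in $\R^n$, $n\ge2$, satisfies
\begin{equation}\label{euler}
\begin{cases}
\dv(\rho u)=0,\\
\dv(\rho u\otimes u+pI)=0,\\
\dv(\rho uE+up)=0.
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $q=|u|$ the speed, $p$ the pressure, and $E=\frac{q^2}{2}+\frac{p}{(\gamma-1)\rho}$ the total energy, with $\gamma>1$. Throughout the paper,
$$
k=\frac{\gamma}{\gamma-1},\qquad \kappa=k-\frac12 .
$$
The sound speed, the Mach number, the Bernoulli function, and the entropy function are
\begin{equation}\label{BS}
c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac qc,\qquad B=\frac{q^2}{2}+\frac{kp}{\rho},\qquad S=\frac{kp}{\rho^\gamma}.
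\end{equation}
The energy flux in \eqref{euler} equals $\rho uB$. The flow is subsonic-sonic, $M\le1$, exactly when $q\le q_{\rm cr}(B):=\sqrt{B/\kappa}$.

Subsonic potential flows past an obstacle were constructed by Shiffman \cite{Sh} and Bers \cite{Be} in the plane, and by Dong-Ou \cite{DO} in higher dimensions. Subsonic solutions of the full system in planar nozzles were obtained by Chen-Deng-Xiang \cite{CDX}. As such flows approach the sonic state, ellipticity degenerates, and the limit is taken by compensated compactness, a method brought to steady gas dynamics by Morawetz \cite{Mo}. For irrotational flows, this was done by Chen-Dafermos-Slemrod-Wang \cite{CDSW} and Xie-Xin \cite{XX} when $n=2$, and by Huang-Wang-Wang \cite{HWW} for all $n$.

The framework for the full system is due to Chen-Huang-Wang \cite[Theorem 2.1]{CHW}. It gives an a.e.\ convergent subsequence of $(\rho^\ve,u^\ve,p^\ve)$ if $M^\ve\le1$, if $B^\ve$ and $S^\ve$ are bounded and $S^\ve$ is locally bounded away from zero, if $\curl u^\ve$ and $\dv(\rho^\ve u^\ve)$ are compact in $W^{-1,r}_{loc}$ for some $r\in(1,2]$, and if
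\begin{equation}\label{conv}
(B^\ve,S^\ve)\quad\mbox{converges a.e.}
\end{equation}
To our knowledge, this is still the most general criterion. It is used, for instance, for flows with large vorticity and characteristic discontinuities in \cite{CHWX}, and the framework of \cite{CHW} is applied to flows past an axisymmetric obstacle in \cite{WWW}.

Condition \eqref{conv} assumes the compactness of two of the unknowns. In the nozzle problems of \cite{CHW,CHWX}, it is verified by means of a stream function and the regularity of the upstream data. The equations do not imply it, as is shown by the exact irrotational solutions
\begin{equation}\label{ex}
u^\ve=(1,0,\dots,0),\qquad p^\ve={\rm const.},\qquad \rho^\ve=2+\sin(x_2/\ve).
\end{equation}
Without \eqref{conv}, one can therefore only ask whether $u^\ve$ and $p^\ve$ converge strongly and whether the limit solves \eqref{euler}. We obtain the following answers.

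\begin{enumerate}
\item[(a)] For all $n$ and $\gamma$, condition \eqref{conv} can be replaced by a weak form of the transport of $B$ along the flow, with no condition on $S$ beyond its bounds (Theorem \ref{main}). This theorem contains that of \cite{CHW}. The transport condition is automatic for classical solutions, and for smooth approximations with $L^1$ or viscous bounds on the residuals. For all of these, \eqref{conv} can simply be deleted (Theorem \ref{smooth}).
\item[(b)] For $n=2$, \eqref{conv} can be deleted for arbitrary bounded weak solutions (Theorem \ref{weak2}). For forward flows, the pressure and the flow direction converge even if the vorticity condition is deleted as well (Theorem \ref{novort}).
\item[(c)] For $n\ge3$ and large $\gamma$, \eqref{conv} cannot be deleted for arbitrary bounded weak solutions, even irrotational and uniformly subsonic ones (Theorem \ref{counter}).
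\end{enumerate}

Thus the statement with nothing in place of \eqref{conv} is false in general. We do not decide whether it fails for $n\ge3$ and every $\gamma>1$, nor whether it holds for $n=2$ when the residuals are merely compact in $H^{-1}_{loc}$.

The proof of (a) starts from the div-curl argument of \cite{HWW,CHW} and uses the momentum equations, as \cite{CDSW} did for planar potential flow. The new point is to weight the mass flux by a function of $B$ that depends on the mean velocity $\bar u$ of the Young measure. The weight $B+\min\{B,\kappa|\bar u|^2\}$ gives a commutation relation with a sign on the whole subsonic-sonic region. The expectation that oscillations are confined to linearly degenerate fields is familiar from one-dimensional unsteady problems; see Rascle \cite{Ra}.

The proof of (c) is by convex integration \cite{MS,Ki,DS}, with a self-similar laminate in the spirit of Faraco \cite{Fa}. Steady Euler flows were constructed by convex integration in \cite{CS,Hu}, with no constraint on the vorticity. Here the constraints $\curl u=0$ and $M<1$ exclude every planar jump of the velocity, so a different mechanism is needed.

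Section 2 contains the framework in arbitrary dimension, Section 3 the planar results, and Section 4 the counterexample.

\section{Compactness Framework without Convergence\\ of the Bernoulli Function and Entropy}

Let $\Omega\subset\R^n$ be open, and let $\rho^\ve>0$, $u^\ve$, and $p^\ve>0$ be measurable functions on $\Omega$. Write $m=\rho u$ and $T=\rho u\otimes u+pI$, and define the residuals by
\begin{equation}\label{res}
\dv m^\ve=e_1(\ve),\qquad \dv T^\ve=e_2(\ve),\qquad \dv(B^\ve m^\ve)=e_3(\ve).
\end{equation}
A sequence of distributions is called \emph{compact} if it is relatively compact in $H^{-1}_{loc}(\Omega)$. For sequences bounded in $W^{-1,\infty}_{loc}$, this is equivalent by interpolation to compactness in $W^{-1,r}_{loc}$ for some $r\in(1,2]$. We use the following conditions:

\medskip
(H.1). $M^\ve\le1$ a.e.\ in $\Omega$;

\smallskip
(H.2). $B^\ve$, $S^\ve$, and $1/S^\ve$ are bounded in $L^\infty_{loc}(\Omega)$;

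\smallskip
(H.3). $\curl u^\ve$ is compact.

\medskip\noindent
In place of \eqref{conv}, we assume one of two transport conditions:

\medskip
(T.1). $\dv\big(f(B^\ve,S^\ve)m^\ve\big)$ is compact for every $f\in C^\infty(\R^2)$;

\smallskip
(T.2). $e_2(\ve)$ is compact, and $\dv\big(f(B^\ve)m^\ve\big)$ is compact for every $f\in C^\infty(\R)$.

\begin{theorem}[Compactness framework]\label{main}
Let $n\ge2$ and $\gamma>1$. Assume {\rm (H.1)--(H.3)} and either {\rm (T.1)} or {\rm (T.2)}. Then the following hold along a subsequence:
\begin{enumerate}
\item[(i)] $u^\ve\to u$ a.e., $(\rho^\ve,p^\ve)\rightharpoonup(\rho,p)$ weakly-$*$ in $L^\infty_{loc}$, and the limit is subsonic-sonic: $\rho|u|^2\le\gamma p$ a.e.
\item[(ii)] If $e_2(\ve)$ is compact, then $p^\ve\to p$ a.e.
\item[(iii)] If $e_j(\ve)\to0$ in $\mathcal D'$ for $j=1,2,3$, then $(\rho,u,p)$ is a weak solution of \eqref{euler}.
\end{enumerate}
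\end{theorem}

\begin{proof}
There are four steps.

\smallskip
\emph{Step 1. The Young measure.} By \eqref{BS},
$$
\rho=\rho(q;B,S)=\Big(\frac{B-q^2/2}{S}\Big)^{\frac1{\gamma-1}},\qquad p=\frac{S\rho^\gamma}{k}.
$$
These are continuous functions on $\{B\ge0,\ S>0,\ q\le q_{\rm cr}(B)\}$. The density vanishes there only if $B=0$, and then $u=0$. For fixed $B,S>0$, we have $\nabla_up=-m$ and $\nabla_u^2p=-\rho(I-c^{-2}u\otimes u)$. The Hessian is negative definite for $q<q_{\rm cr}(B)$, so that
\begin{equation}\label{concave}
u\mapsto p\quad\mbox{is strictly concave on }\{|u|\le q_{\rm cr}(B)\}.
\end{equation}
Equivalently, $u\mapsto m$ is strictly monotone on this ball, which is the inequality used in \cite{HWW,CHW}.

By (H.1)--(H.2), a subsequence of $(u^\ve,B^\ve,S^\ve)$ generates a Young measure $\nu=\nu_x$ with compact support in the above set. Write $\langle\cdot\rangle$ for the integral against $\nu$, and $\bar u=\langle u\rangle$. If $F(u,B,S)$ is a continuous vector field and $\dv F(u^\ve,B^\ve,S^\ve)$ is compact, then (H.3) and the div-curl lemma \cite{Mu,Ta} give
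\begin{equation}\label{dc}
\langle F\cdot(u-\bar u)\rangle=0\qquad\mbox{for a.e. }x.
\end{equation}
Apply this to $F=fm$ for a countable dense family of smooth $f$. For a.e.\ $x$, we obtain
\begin{equation}\label{dcf}
\langle f\,m\cdot(u-\bar u)\rangle=0
\end{equation}
for all continuous $f$, and hence for all locally bounded Borel $f$. Here $f=f(B,S)$ under (T.1), and $f=f(B)$ under (T.2). Fix such an $x$. We may now let $f$ depend on $\bar u$. Put $r=|\bar u|$. We show that $u=\bar u$ $\nu$-a.e.

\smallskip
\emph{Step 2. Reduction under {\rm (T.1)}.} If $r=0$, the choice $f=1$ gives $\langle\rho q^2\rangle=0$, so that $u=0$. If $r>0$, let $f=1/\rho(r;B,S)$ when $q_{\rm cr}(B)\ge r$, and $f=0$ otherwise. This function is bounded on the support of $\nu$, and \eqref{dcf} gives
$$
\langle(fm-\bar u)\cdot(u-\bar u)\rangle=0 .
$$
Where $q_{\rm cr}(B)\ge r$, the integrand is $f\big(\rho(q;B,S)u-\rho(r;B,S)\bar u\big)\cdot(u-\bar u)$, which is positive for $u\ne\bar u$ by \eqref{concave}. Elsewhere $q<r$, and the integrand is $r^2-u\cdot\bar u>0$. Hence $u=\bar u$ $\nu$-a.e.

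\smallskip
\emph{Step 3. Reduction under {\rm (T.2)}.} Now \eqref{dc} also applies to the rows of $T$. Choose
$$
f(B)=B+\min\{B,\kappa r^2\},\qquad \mathcal I=(fm-kT\bar u)\cdot(u-\bar u).
$$
Then $\langle\mathcal I\rangle=0$, and $\mathcal I=0$ when $B=0$. We claim that $\mathcal I>0$ when $B>0$ and $u\neq\bar u$.

Put $a=q_{\rm cr}(B)$, $s=u\cdot\bar u$, and $h=kp/\rho=\kappa a^2-q^2/2>0$. Then
$$
\mathcal I/\rho=(q^2-s)(f-ks)+h(r^2-s).
$$
For every vector $v$ with $u\cdot v=s$, expanding both sides shows that
\begin{equation}\label{key}
\begin{split}
&(q^2-s)(\kappa a^2+\kappa|v|^2-ks)+h(|v|^2-s)\\
&\qquad=\kappa(a^2-s)|u-v|^2+(k-1)\big(q^2|v|^2-s^2\big).
\end{split}
\end{equation}
If $r\le a$, take $v=\bar u$. The left side is $\mathcal I/\rho$. The right side is positive, since $s<a^2$ for distinct $u,\bar u$ in the closed ball of radius $a$.

If $r>a$, then $\mathcal I/\rho=\Phi(r)$, where
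$$
\Phi(t)=(q^2-s)(2\kappa a^2-ks)+h(t^2-s)
$$
is strictly increasing in $t>0$. There are three cases. If $|s|\le qa$, choose $v$ with $|v|=a$ and $u\cdot v=s$. Then $\Phi(r)>\Phi(a)\ge0$ by \eqref{key}. If $s<-qa$, both terms of $\Phi(r)$ are positive. If $s>qa$, then $t=s/q\in(a,r]$, and $h+kq^2=\kappa(a^2+q^2)$ gives
$$
\Phi(r)\ge\Phi(t)=\kappa(t-q)\big(t(a^2+q^2)-2a^2q\big)>0 .
$$
This proves the claim. Thus $u\in\{0,\bar u\}$ $\nu$-a.e. Since the mean of $u$ is $\bar u$, we have $u=\bar u$ $\nu$-a.e.

\smallskip
\emph{Step 4. Passage to the limit.} By Steps 2--3, a subsequence of $u^\ve$ converges a.e. For fixed $u$, the fluxes in \eqref{euler} and the inequality $\rho q^2\le\gamma p$ are linear in $(\rho,p)$. Weak-$*$ convergence of $(\rho^\ve,p^\ve)$ therefore suffices for (i) and (iii).

For (ii), we use the following fact about locally bounded sequences $F^\ve$ and $g^\ve$:
\begin{equation}\label{mult}
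\dv F^\ve\mbox{ compact},\quad g^\ve\to g\mbox{ a.e.}\quad\Longrightarrow\quad\dv(g^\ve F^\ve)\mbox{ compact}.
\end{equation}
Indeed, $\dv(\phi F^\ve)$ is compact for smooth $\phi$, and $(g^\ve-\phi)F^\ve$ is small in $L^2_{loc}$ when $\phi$ is close to $g$ in $L^2_{loc}$ and $\ve$ is small. Since $\dv m^\ve$ is compact, \eqref{mult} shows that $\nabla p^\ve=e_2(\ve)-\dv(u^\ve\otimes m^\ve)$ is compact. The div-curl lemma, applied to the field $(p^\ve,0,\dots,0)$ and itself, gives $\langle p^2\rangle=\langle p\rangle^2$. This proves (ii).
\end{proof}

\begin{remark}\label{contains}
If $e_1(\ve)$ is compact and \eqref{conv} holds, then \eqref{mult} gives (T.1). Moreover, $(\rho^\ve,p^\ve)$ then converges a.e.\ together with $(u^\ve,B^\ve,S^\ve)$. Thus Theorem \ref{main} contains Theorems 2.1 and 2.3 of \cite{CHW}. The flows \eqref{ex} satisfy both (T.1) and (T.2), so the convergence of $\rho^\ve$ in (i) cannot be improved.
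\end{remark}

\begin{remark}
Suppose that $q^\ve\le Q\le q_{\rm cr}(B^\ve)$ for a function $Q(x)$ independent of $\ve$. Then only the case $r\le a$ occurs in Step 3, and $f$ is affine on the support of $\nu$. In this situation, the compactness of $e_1(\ve)$, $e_2(\ve)$, and $e_3(\ve)$ can replace (T.2).
\end{remark}

For smooth approximations, (T.2) follows from the equations.

\begin{theorem}[Convergence of smooth approximate solutions]\label{smooth}
Let $(\rho^\ve,u^\ve,p^\ve)\in C^1(\Omega)$ satisfy {\rm (H.1)--(H.3)}. Suppose that $e_j(\ve)=r_j^\ve+\dv R_j^\ve$ for $j=1,2,3$, where $R^\ve_j\in C^1(\Omega)$,
$$
R_j^\ve\to0\mbox{ in }L^2_{loc},\qquad |r_j^\ve|+|R_j^\ve|\,|\nabla B^\ve|\mbox{ is bounded in }L^1_{loc}.
$$
Then a subsequence of $(u^\ve,p^\ve)$ converges a.e. If also $r_j^\ve\to0$ in $\mathcal D'$, the limit, together with the weak-$*$ limit of $\rho^\ve$, is a subsonic-sonic weak solution of \eqref{euler}.
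\end{theorem}

\begin{proof}
By the chain rule,
$$
\dv\big(f(B^\ve)m^\ve\big)=\big(f(B^\ve)-B^\ve f'(B^\ve)\big)e_1(\ve)+f'(B^\ve)e_3(\ve).
$$
For smooth $g$,
$$
g(B^\ve)e_j(\ve)=g(B^\ve)r_j^\ve-g'(B^\ve)R_j^\ve\cdot\nabla B^\ve+\dv\big(g(B^\ve)R_j^\ve\big).
$$
Hence each sequence in (T.2) is the sum of a sequence bounded in $L^1_{loc}$ and a compact one. It is also bounded in $W^{-1,\infty}_{loc}$, and so it is compact by Murat's lemma (see \cite{Ta}). Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The hypotheses cover viscous terms with $|R_j^\ve|\le C\ve|\nabla U^\ve|$, where $U^\ve=(u^\ve,B^\ve,S^\ve)$, under the usual bound on $\ve|\nabla U^\ve|^2$ in $L^1_{loc}$. They also cover every sequence of classical subsonic flows that satisfies (H.2) and has vorticity bounded in $L^1_{loc}$. No symmetry, stream function, or convergence of upstream data is needed. If (H.2) holds up to the boundary, the slip condition in the form $\int_\Omega m^\ve\cdot\nabla\phi\,dx=0$, $\phi\in C_c^1(\R^n)$, passes to the limit.
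\end{remark}

\section{Subsonic-Sonic Limit for Two-Dimensional Flows}

In the plane, exact solutions satisfy (T.2) without any regularity. We use the following case of the chain rule of Bianchini-Gusev \cite{BG}, which rests on the work of Alberti-Bianchini-Crippa \cite{ABC}. If a vector field $m$ and a function $B$ are bounded in a disc of $\R^2$, and $\dv m=\dv(Bm)=0$ there, then $\dv(f(B)m)=0$ for every smooth $f$. Together with Theorem \ref{main}, this immediately gives the next result.

\begin{theorem}[Compactness of planar weak solutions]\label{weak2}
Let $n=2$, and let $(\rho^\ve,u^\ve,p^\ve)$ be weak solutions of \eqref{euler} satisfying {\rm (H.1)--(H.3)}. Then, along a subsequence, $(u^\ve,p^\ve)$ converges a.e.\ and $\rho^\ve$ converges weakly-$*$ in $L^\infty_{loc}$. The limit is a subsonic-sonic weak solution of \eqref{euler}.
\end{theorem}

We now return to approximate solutions and remove (H.3).

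\begin{theorem}[Compactness without a vorticity condition]\label{novort}
Let $n=2$. Assume {\rm (H.1)}, {\rm (H.2)}, and {\rm (T.1)}. Suppose that $e_2(\ve)$ is compact and that $u_1^\ve$ has a positive lower bound on each compact set, uniformly in $\ve$. Then a subsequence of $(p^\ve,u_2^\ve/u_1^\ve)$ converges a.e. If \eqref{conv} also holds, then $(\rho^\ve,u^\ve,p^\ve)$ converges a.e.\ along this subsequence.
\end{theorem}

\begin{proof}
We keep the notation of Theorem \ref{main}. The function $m_1$ has a positive lower bound on the support of $\nu$. In the plane, the div-curl lemma gives $\langle F\times F'\rangle=\langle F\rangle\times\langle F'\rangle$ for two fields with compact divergence, where $F\times F'=F_1F_2'-F_2F_1'$. Take $F=f(B,S)m$, and let $F'$ be either $m$ or the second row of $T$. With
$$
\theta=\frac{u_2}{u_1},\qquad\theta_*=\frac{\langle m_2\rangle}{\langle m_1\rangle},\qquad p_*=\langle p+u_2(m_2-\theta_*m_1)\rangle,
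$$
we obtain, for all continuous $f$,
\begin{equation}\label{cond}
\langle fm_1(\theta-\theta_*)\rangle=0,\qquad\langle fm_1(p-p_*)\rangle=0 .
\end{equation}

Disintegrate the probability measure $\mu=m_1\nu/\langle m_1\rangle$ with respect to $\sigma=(B,S)$, as $\mu=\int\mu_\sigma\,d\pi(\sigma)$. By \eqref{cond}, the means of $\theta$ and $p$ under $\mu_\sigma$ are $\theta_*$ and $p_*$ for $\pi$-a.e.\ $\sigma$. The definition of $p_*$ says that $(p-p_*)/m_1+u_2(\theta-\theta_*)$ has mean zero under $\mu$. Hence
$$
\int\!\!\iint\mathcal I\,d\mu_\sigma\,d\mu_\sigma\,d\pi=0,\qquad
\mathcal I=(p-p')\Big(\frac1{m_1}-\frac1{m_1'}\Big)+(u_2-u_2')(\theta-\theta'),
$$
where the primes denote a second state with the same $\sigma$. A direct computation gives
$$
m_1m_1'\,\mathcal I=m_1'\big(p-p'+m\cdot(u-u')\big)+m_1\big(p'-p+m'\cdot(u'-u)\big).
$$
By \eqref{concave} and $\nabla_up=-m$, both terms are positive unless $u=u'$. Thus $\mu_\sigma$ is a Dirac measure for $\pi$-a.e.\ $\sigma$, and $(p,\theta)=(p_*,\theta_*)$ $\nu$-a.e. The last assertion holds because $(\rho,u)$ is a continuous function of $(p,\theta,B,S)$ when $u_1>0$.
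\end{proof}

\begin{remark}
Smooth subsonic solutions show the limits of Theorem \ref{novort}. For shear flows $u^\ve=(U(x_2/\ve),0)$, the speed does not converge. For a rescaled periodic array of compactly supported circular vortices, the pressure does not converge, so the condition on $u_1^\ve$ cannot be omitted. For $n=3$, take $\rho$ and $p$ constant and $u^\ve=(\cos\vartheta^\ve,\sin\vartheta^\ve,0)$ with $\vartheta^\ve=\sin(x_3/\ve)$. Then $B$ and $S$ are constant and $u_1^\ve\ge\cos1$, but the direction does not converge.
\end{remark}

\section{Failure of Compactness for Weak Solutions\\ in Three and More Dimensions}

The chain rule used in Theorem \ref{weak2} fails for general bounded fields in $\R^3$; see \cite{CGSW}. We show that Theorem \ref{weak2} itself fails there.

\begin{theorem}[Noncompact irrotational subsonic flows]\label{counter}
There are constants $C_0>1$ and $\gamma_0>C_0^2$ with the following property. For every $n\ge3$ and $\gamma\ge\gamma_0$, there is a sequence of $\mathbb Z^n$-periodic weak solutions of \eqref{euler} in $\R^n$ such that:
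\begin{enumerate}
\item[(i)] $\curl u^\ve=0$, while $\rho^\ve>0$ and $M^\ve\le C_0\gamma^{-1/2}<1$ a.e.;
\item[(ii)] $B^\ve$, $S^\ve$, and $1/S^\ve$ are uniformly bounded;
\item[(iii)] $u^\ve$ converges weakly-$*$ to a constant, and $p^\ve$ to a nonconstant function.
\end{enumerate}
Consequently, no weak-$*$ limit of $(\rho^\ve,u^\ve,p^\ve)$ solves \eqref{euler}, and no subsequence of $u^\ve$ converges a.e.
\end{theorem}

The last sentence follows from (iii): a solution with constant velocity has constant pressure, and a.e.\ convergence of $u^\ve$ would make the limit a solution. It suffices to treat $n=3$, since a solution extends trivially in the other variables.

We write a family of averaged states as mixtures of Euler states and slower copies of members of the same family. The transverse stress of the mixture is carried by thin streams of dense gas. Only finitely many kinds of stream are needed, so that $\rho q^2/p$ stays bounded. The construction is made at the limiting value $k=1$ and then perturbed to $k>1$.

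\subsection{States and splittings}
A \emph{state} is a quadruple $X=(u,m,T,F)$, where $u,m,F\in\R^3$ and $T$ is a symmetric matrix. Consider the linear system
\begin{equation}\label{lin}
\curl u=0,\qquad\dv m=0,\qquad\dv T=0,\qquad\dv F=0 .
\end{equation}
Its wave cone is $\Lambda=\bigcup_{|\xi|=1}\Lambda_\xi$, where $\Lambda_\xi$ is the linear space
$$
\Lambda_\xi=\{u\in\R\xi,\ m\cdot\xi=0,\ T\xi=0,\ F\cdot\xi=0\}.
$$
For $k\ge1$, the Euler states are
$$
A_k(\rho,v,p)=\big(v,\ \rho v,\ \rho v\otimes v+pI,\ (\tfrac12\rho|v|^2+kp)v\big).
$$

We say that $X$ \emph{splits into} a set $\cS$ if $X\in\cS$ or, recursively, if $X$ is a convex combination of two states that split into $\cS$ and differ by an element of $\Lambda$. A splitting writes $X$ as a finite convex combination of points of $\cS$. Every convex combination of finitely many states with pairwise differences in $\Lambda$ splits into these states. To see this, transfer weight between two of them and use induction.

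Let $G$ be the group of triples $g=(\alpha,\beta,O)$, with $\alpha,\beta>0$ and $O\in O(3)$, acting by
$$
gX=(\alpha Ou,\ \alpha\beta Om,\ \alpha^2\beta OTO^\top,\ \alpha^3\beta OF).
$$
This action preserves $\Lambda$, and $gA_k(\rho,v,p)=A_k(\beta\rho,\alpha Ov,\alpha^2\beta p)$. Define
$$
P(X)=\tfrac13(\tr T-m\cdot u),\qquad\Pi(X)=T-P(X)I,\qquad J(X)=2F-Tu .
$$
Under $G$, these transform like $p$, $T$, and $F$, respectively. A state is determined by $(u,m,P,\Pi,J)$, and $\tr\Pi=m\cdot u$. On Euler states, $P=p$.

A stream with velocity $\zeta\ne0$ is represented by
$$
b(\zeta)=\big(0,\ \zeta,\ \zeta\otimes\zeta,\ \tfrac12|\zeta|^2\zeta\big).
$$
We have $b(\zeta)\in\Lambda_\xi$ for $\xi\perp\zeta$, and $A_k(\rho+t,\zeta,p)=A_k(\rho,\zeta,p)+tb(\zeta)$. On the hyperplane
$$
H_\zeta=\{X:\ u\cdot\zeta=|\zeta|^2\},
$$
adding a multiple of $b(\zeta)$ leaves $u$, $P$, and $J$ unchanged.

Let $A=A_k(\rho,v,p)$ with $\rho,p>0$, and put $j=m\cdot\xi$. Then $X-A\in\Lambda_\xi$ if and only if there are numbers $s,\mu$ such that
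\begin{equation}\label{conn}
\begin{gathered}
v=u+s\xi,\qquad\rho\,v\cdot\xi=j,\qquad p=\mu-sj,\qquad(T-u\otimes m)\xi=\mu\xi,\\
F\cdot\xi=\tfrac12j|u+s\xi|^2+k(\mu-sj)(u\cdot\xi+s),
\end{gathered}
\end{equation}
where $(u\otimes m)\xi=ju$. We call the pair $(X,A)$ \emph{regular} if this holds for some $\xi$ with $v\cdot\xi\ne0$, with $kp\ne(k-1)\rho(v\cdot\xi)^2$, and with $\mu$ an algebraically simple eigenvalue. For $N\in(1,\infty]$, let $\cE_{k,N}(\cS)$ be the set of states
\begin{equation}\label{seg}
A+\tau(X-A),\qquad0<\tau<1,
\end{equation}
where $X\in\cS$, the pair $(X,A)$ is regular, and $A=A_k(\rho,v,p)$ with $\rho,p\in(N^{-1},N)$ and $|v|<N$.

\begin{lemma}\label{open}
If $(X,A)$ is regular, so is $(A+\tau(X-A),A)$ for every $\tau>0$. If the set $\{(X,k):X\in\cS_k\}$ is open relative to $k\ge1$, so is $\{(X,k):X\in\cE_{k,N}(\cS_k)\}$.
\end{lemma}

\begin{proof}
The eigenvalue $\mu$ is simple exactly when the compression of $T-u\otimes m-\mu I$ to $\xi^\perp$ is invertible. This is also the compression of $(T-v\otimes m-pI)-sjI$. When $X$ is replaced by $A+\tau(X-A)$, both $T-v\otimes m-pI$ and $s$ are multiplied by $\tau$, and $j$ is unchanged. This proves the first assertion.

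Let $W$ be as in \eqref{seg}, and let $(W',k')$ be near $(W,k)$. We solve \eqref{conn} for $W'$. The simple eigenpair $(\mu,\xi)$ varies continuously. So does $s$, because the $s$-derivative of the right side of the last equation is $kp-(k-1)\rho(v\cdot\xi)^2\ne0$. The other equations determine $(\rho,v,p)$. We obtain a regular pair $(W',A')$ with $A'$ near $A$. Then $X'=A'+(W'-A')/\tau$ lies in $\cS_{k'}$, and $(X',A')$ is regular.
\end{proof}

The next lemma moves a stream along a path of states.

\begin{lemma}\label{carry}
Let $\cO$ be an open set of states, and let $Z$ and $Z'$ be joined by a path in $\cO\cap H_\zeta$. There are $C>0$ and a neighborhood $V$ of $Z'$ in $H_\zeta$ such that, for all $Z''\in V$ and $t>0$, the state $Z+tb(\zeta)$ splits into $\cO\cup\{Z''+Ct\,b(\zeta)\}$.
\end{lemma}

\begin{proof}
For every $a\in\R^3$, some unit vector $\xi$ is orthogonal to both $a$ and $\zeta$. The space $\Lambda_\xi$ then contains $(0,a,0,0)$, $(0,0,a\otimes a,0)$, and $(0,0,0,a)$. Hence the space $\{X:u\cdot\zeta=0\}$ has a basis $D_1,\dots,D_d$ in $\bigcup_{\xi\perp\zeta}\Lambda_\xi$.

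Approximate the path by a polygon $Z=Z_0,\dots,Z_r=Z'$ whose edges are parallel to basis vectors and so short that $2Z_{l-1}-Z_l\in\cO$. Then
$$
Z_{l-1}+tb(\zeta)=\tfrac12\big(Z_l+2tb(\zeta)\big)+\tfrac12(2Z_{l-1}-Z_l),
$$
and the two states on the right differ by an element of some $\Lambda_\xi$ with $\xi\perp\zeta$. Every $Z''\in H_\zeta$ near $Z'$ is reached in $d$ further steps of this kind, possibly of length zero. Take $C=2^{r+d}$.
\end{proof}

\subsection{A self-similar splitting}
Let $\be_1,\be_2,\be_3$ be the standard basis, let $u_0=2\be_1$, and set
\begin{align*}
Y&=\big(u_0,\ 6\be_1,\ \diag(19,14,12),\ 30\be_1\big),\\
A^*&=A_1(2,3\be_1,1)=\big(3\be_1,\ 6\be_1,\ \diag(19,1,1),\ 30\be_1\big).
\end{align*}
Then $Y-A^*\in\Lambda_{\be_1}$, and
$$
P(Y)=11,\qquad\Pi(Y)=\diag(8,3,1),\qquad J(Y)=11u_0 .
$$
At $Y_\lambda=(1-\lambda)Y+\lambda A^*$, $0\le\lambda<1$, we have $u=(2+\lambda)\be_1$ and
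\begin{equation}\label{Yl}
T-u\otimes m=\diag(7-6\lambda,\,14-13\lambda,\,12-11\lambda),\qquad J-Pu=-10\lambda(1-\lambda)\be_1 .
\end{equation}
The three eigenvalues are distinct, so that $(Y_\lambda,A^*)$ is regular for $k=1$.

\begin{lemma}\label{cone}
There are $L>0$ and finitely many $\zeta_i\ne0$ with $u_0\cdot\zeta_i=|\zeta_i|^2$ such that
$$
\Sigma=\Big\{\sum t_i(\zeta_i,\zeta_i\otimes\zeta_i):\ t_i\ge0,\ \sum t_i\le L\Big\}
$$
is a neighborhood of $(m,\Pi)(Y)$ in the linear space $\mathcal L=\{(m,\Pi):m\cdot u_0=\tr\Pi\}$.
\end{lemma}

\begin{proof}
It suffices to show that $(m,\Pi)(Y)$ is interior to the convex cone generated by all $(\zeta,\zeta\otimes\zeta)$ with $\zeta=(\omega\cdot u_0)\omega$, $|\omega|=1$. Otherwise, some nonzero functional $a\cdot m+H:\Pi$ on $\mathcal L$, with $H$ symmetric, is nonnegative on the cone and nonpositive at $(m,\Pi)(Y)$. Thus
$$
(\omega\cdot u_0)(a\cdot\omega)+(\omega\cdot u_0)^2\,\omega\cdot H\omega\ge0\qquad\mbox{for }|\omega|=1 .
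$$
Divide by $|\omega\cdot u_0|$ and let $\omega$ approach $u_0^\perp$ from both sides. This gives $a\in\R u_0$. Since $m\cdot u_0=\tr\Pi$, we may assume that $a=0$. Then $H\ge0$ and $H\ne0$, so that $H:\Pi(Y)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{first}
For every neighborhood $\cY$ of $Y$, there are $\lambda_0\in(0,\frac1{10})$, an open ball $\cN$ centered at $Y_{\lambda_0}$, and $\delta>0$ such that, if $|\eta-1|<\delta$, every $X\in\cN$ splits into $\cY\cap\{J=\eta Pu\}$.
\end{lemma}

\begin{proof}
Put $\Delta(X)=J-\eta Pu$ and $\xi=-\Delta(X)/|\Delta(X)|$. Choose $\lambda_0$ small, and then the radius of $\cN$ and $\delta$ small. By \eqref{Yl}, $\Delta(X)$ is then nonzero and as small as we wish, and $(X,\xi,\eta)$ is as close as we wish to $(Y,\be_1,1)$.

Consider $D=(\xi,0,\sigma(I-\xi\otimes\xi),f)\in\Lambda_\xi$, where $\sigma\in\R$ and $f\perp\xi$. With $\omega=\frac13(2\sigma-m\cdot\xi)$, we have $P(X+sD)=P+s\omega$ and
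$$
\Delta(X+sD)=\Delta(X)+s\big(2f-T\xi-\sigma(I-\xi\otimes\xi)u-\eta P\xi-\eta\omega u\big)-\eta\omega s^2\xi .
$$
Choose $\sigma$ so that $\omega=-(\xi\cdot T\xi+\eta P)/(\eta\,u\cdot\xi)$, which is close to $-15$. The linear term is then orthogonal to $\xi$, and we choose $f$ to cancel it. Then $D$ stays bounded, and
$$
\Delta(X+sD)=\big(\eta|\omega|s^2-|\Delta(X)|\big)\xi .
$$
This vanishes at two small values of $s$ of opposite signs.
\end{proof}

Given such a ball $\cN$, define
$$
\cR_{k,N}=\cE_{k,N}(\cN)\cup\cE_{k,N}(\cE_{k,N}(\cN)),\qquad\cR=\cR_{1,\infty}.
$$
These sets are open by Lemma \ref{open}, and $Y_\lambda\in\cE_{1,\infty}(\cN)$ for $\lambda_0<\lambda<1$.

\begin{lemma}\label{trans}
Let $\lambda_0<\lambda<1$, $v=(2+\lambda)\be_1$, and $p=14-13\lambda$.
\begin{enumerate}
\item[(i)] For every $t>0$, the state $Y_\lambda+tb(v)$ is in the closure of $\cR\cap H_v$.
\item[(ii)] The state $A^0=A_1(0,v,p)$ is a limit of states joined to $Y_\lambda$ by paths in $\cR\cap H_v$.
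\end{enumerate}
\end{lemma}

\begin{proof}
Note that $Y_\lambda-A^0\in\Lambda_{\be_2}$. Take $\tau\le1$ so close to $1$ that $X=A^0+(Y_\lambda-A^0)/\tau$ lies in $\cE_{1,\infty}(\cN)$. By \eqref{Yl}, $p$ is a simple eigenvalue of $T-u\otimes m$ at $X$. For $\rho>0$ and $a\in\R$, put
$$
\hat A_a=A_1(\rho,v+a\be_2,p),\qquad X_a=X+\hat A_a-\hat A_0 .
$$
Then $X_a-\hat A_a=X-A^0-\rho b(v)\in\Lambda_{\be_2}$. For small $a\ne0$, the pair $(X_a,\hat A_a)$ is regular and $X_a\in\cE_{1,\infty}(\cN)$. Hence the open segment between $X_a$ and $\hat A_a$ lies in $\cR\cap H_v$.

For (i), take $\tau<1$ and $\rho=t/(1-\tau)$. Then $(1-\tau)\hat A_a+\tau X_a\to Y_\lambda+tb(v)$ as $a\to0$. For (ii), take $\tau=1$, then $\rho$ small, and then $a$ small. The state $\hat A_a$ is close to $A^0$, and a short segment in $\cR\cap H_v$ joins $X_a$ to $Y_\lambda$.
\end{proof}

\begin{proposition}\label{self}
The ball $\cN$ can be chosen so that the following holds. There are a finite set $\cF\subset\cR$ and compact sets $G_\pm\subset\{g\in G:\alpha<1,\ \pm\log\beta>0\}$ such that every $X\in\cN$ splits into $G_+\cF$, and also into $G_-\cF$.
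\end{proposition}

\begin{proof}
\emph{Step 1. Choice of constants.} Let $\lambda_-=\frac1{10}$, $\lambda_+=\frac12$, and
$$
\alpha_\pm=\frac2{2+\lambda_\pm}\le\frac{20}{21},\qquad\beta_\pm=\frac{11(2+\lambda_\pm)^2}{4(14-13\lambda_\pm)} .
$$
Then $\beta_-<1<\beta_+$. Fix $\delta_0>0$ with $e^{-2\delta_0}>\frac{20}{21}$ and $|\log\beta_\pm|>2\delta_0$, and put
$$
G_0=\{|\log\alpha|\le\delta_0,\ |\log\beta|\le\delta_0\},\qquad G'_\pm=\{\log\alpha<-2\delta_0,\ \pm\log\beta>2\delta_0\}.
$$
Let $R=(1,1,\diag(1,-1,-1))\in G$, so that $RY=Y$. Choose a neighborhood $\cY$ of $Y$ and $\delta_1>0$ so small that the following holds. Every $W\in\cY$ equals $gW'$ with $g\in G_0$, $u(W')=u_0$, and $P(W')=11$, and $\Sigma$ contains the $\delta_1$-balls of $\mathcal L$ centered at $(m,\Pi)(W')$ and $(m,\Pi)(RW')$. Take $\cN$ and $\delta$ from Lemma \ref{first}.

Fix a sign. Let $\lambda=\lambda_\pm$, let $v,p$ be as in Lemma \ref{trans}, and let $\cO$ be the open set $G'_\pm\cR$. The element $(\alpha_\pm,\beta_\pm,I)$ maps $A_1(0,v,p)$ to $A_1(0,u_0,11)$, where $m=0$, $\Pi=0$, and $J=22\be_1$. By Lemma \ref{trans}(ii), there are a path $\tilde Z(t)$, $0\le t\le1$, in $\cR\cap H_v$ with $\tilde Z(1)=Y_\lambda$, and $h_0\in G'_\pm$, such that $Z=h_0\tilde Z(0)\in\cO$ satisfies
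\begin{equation}\label{Z}
u(Z)=u_0,\qquad P(Z)=11,\qquad|(m,\Pi)(Z)|<\delta_1,\qquad|\eta-1|<\delta,
\end{equation}
where $\eta:=J(Z)\cdot\be_1/22$.

\smallskip
\emph{Step 2. Each $Z+Lb(\zeta_i)$ splits into $\cO$.} Write $\zeta=\zeta_i$. The vectors $(1-t)u_0+t\zeta$ have length at most $2$, and their scalar product with $\zeta$ is $|\zeta|^2$. Continue $h_0$ to a path $h_t$ in $G$, with constant $\beta$, such that
$$
u\big(h_t\tilde Z(t)\big)=(1-t)u_0+t\zeta .
$$
Since $|u|\ge2+\lambda$ on $H_v$, we have $\alpha(h_t)\le\frac{20}{21}$, so that $h_t\in G_\pm'$. Thus $Z$ is joined to $Z'=h_1Y_\lambda$ in $\cO\cap H_\zeta$. Let $C$ and $V$ be given by Lemma \ref{carry}.

The element $h_1$ maps $H_v$ onto $H_\zeta$, and $b(v)$ to a positive multiple of $b(\zeta)$. By Lemma \ref{trans}(i), $Z'+CLb(\zeta)$ is in the closure of $\cO\cap H_\zeta$. Hence $Z''+CLb(\zeta)\in\cO$ for some $Z''\in V$, and Lemma \ref{carry} gives the claim.

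\smallskip
\emph{Step 3. Conclusion.} The states $Z$ and $Z+Lb(\zeta_i)$ have pairwise differences in $\Lambda$, because any two vectors of $\R^3$ have a common normal. By Step 2, all points of their convex hull $\mathcal C$ split into one finite subset of $G'_\pm\cR$. The set $\mathcal C$ consists of the states with
$$
u=u_0,\qquad P=11,\qquad J=J(Z),\qquad(m,\Pi)\in(m,\Pi)(Z)+\Sigma .
$$

By Lemma \ref{first}, each $X\in\cN$ splits into states $gW'$ as in Step 1 with
$$
J(W')=22\eta\be_1=\tfrac12\big(J(Z)+J(RZ)\big).
$$
Changing only the component $F$, write $W'=\frac12(W_1+W_2)$ with $J(W_1)=J(Z)$ and $J(W_2)=J(RZ)$. Then $W_1-W_2\in\Lambda$. By \eqref{Z} and the choice of $\delta_1$, both $W_1$ and $RW_2$ lie in $\mathcal C$. Since $R^2$ is the identity and $G_0R=G_0$, the state $X$ splits into $G_0\mathcal C$.

Let $\cF$ consist of the finitely many elements of $\cR$ that occur for the two signs. Let $G_\pm$ be the union of the sets $G_0h$ over the finitely many $h\in G'_\pm$ that occur. These sets have the required properties.
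\end{proof}

\subsection{Proof of Theorem \ref{counter}}
There are four steps.

\smallskip
\emph{Step 1. Iteration of the splitting.} By Lemma \ref{open}, there are $N<\infty$ and $k_0>1$ such that $\cF\subset\cR_{k,N}$ for $1\le k\le k_0$. After decreasing $k_0$, the homomorphism
$$
\ell(g)=\log\beta-2(k-1)\log\alpha
$$
is positive on $G_+$ and negative on $G_-$ for these $k$. Put $C_0=N^2$, and choose $\gamma_0>N^4$ with $\gamma_0/(\gamma_0-1)\le k_0$. Fix $\gamma\ge\gamma_0$ and $k=\gamma/(\gamma-1)$. The action of $g$ multiplies the entropy function of an Euler state by $e^{-(\gamma-1)\ell(g)}$ and leaves $\rho q^2/p$ unchanged. Set
$$
\ell_0=\max_{G_+\cup G_-}|\ell|,\qquad\Gamma=\{g\in G:\ \alpha\le1,\ |\ell(g)|\le\ell_0\}.
$$
Then $\beta\le e^{\ell_0}$ on $\Gamma$. For each $g\in\Gamma$, at least one of the sets $gG_+$ and $gG_-$ lies in $\Gamma$. The set
$$
K=\{0\}\cup\{gA_k(\rho,v,p):\ g\in\Gamma,\ \rho,p\in[N^{-1},N],\ |v|\le N\}
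$$
is compact. Its nonzero elements are Euler states with $\rho q^2\le N^4p$, and $B$, $S$, and $1/S$ are bounded on them.

Let $\cV=\Gamma(\cN\cup\cR_{k,N})$, a bounded open set. For $X\in\cV$, let $d(X)$ be the infimum, over all splittings of $X$ into $\cV$, of the average of $\dist(\cdot,K)$. We claim that $d=0$.

Put $d_0=\sup_{\Gamma\cN}d<\infty$. Let $g\in\Gamma$, and let $W=A+\tau(X-A)\in\cR_{k,N}$ be as in \eqref{seg}. For $0<\tau'<\tau$, the state $W$ splits into $X$ and $A+\tau'(X-A)\in\cR_{k,N}$. Since $gA\in K$, letting $\tau'\to0$ gives $d(gW)\le\tau d(gX)$. Using this once or twice, we obtain $d(gW)\le\tau d_0$. As $\cF$ is finite, $d\le\tau_0d_0$ on $\Gamma\cF$ for some $\tau_0<1$. By Proposition \ref{self}, every point of $\Gamma\cN$ splits into $\Gamma\cF$. Hence $d_0\le\tau_0d_0$, and the claim follows.

Let $\cU$ be the set of states that split into $\cV$. It is bounded, and it is open because splittings can be translated. It contains every segment with direction in $\Lambda$ whose endpoints it contains. Each of its points has splittings into $\cV$ with arbitrarily small average distance to $K$.

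\smallskip
\emph{Step 2. Localized waves.} For $a\perp\xi$, let $\partial^a=a(\xi\cdot\nabla)-\xi(a\cdot\nabla)$. The vector field $\partial^a\phi$ and the symmetric tensor field $(\partial^a\otimes\partial^a)\phi$ are divergence free. For $\phi=\phi(\xi\cdot x)$, they equal $\phi'a$ and $\phi''a\otimes a$. A symmetric matrix with $T\xi=0$ is a linear combination of such $a\otimes a$.

Let $D\in\Lambda_\xi$, let $\chi$ be a cutoff function, and let $\psi$ be smooth and periodic. Apply $\nabla$ and the operators $\partial^a$ to $l^{-1}\chi\psi'(l\xi\cdot x)$, and the operators $\partial^a\otimes\partial^a$ to $l^{-2}\chi\psi(l\xi\cdot x)$. This gives a smooth, compactly supported solution of \eqref{lin} with mean zero, of the form
$$
\chi(x)\psi''(l\xi\cdot x)D+O(l^{-1})\qquad\mbox{as }l\to\infty .
$$
Suppose that $X-s_1D$ and $X+s_2D$ lie in $\cU$, with $s_1,s_2>0$. We can take $0\le\chi\le1$ and $-s_1\le\psi''\le s_2$, with $\chi\psi''\in\{-s_1,s_2\}$ on all but a small part of the unit cube $Q$. For large $l$, the sum of $X$ and this wave takes values in $\cU$. Outside a small set, it is close to the two endpoints, in nearly the correct proportions.

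Iterate this on small cubes along a splitting. By Step 1, for every $X\in\cU$ there are smooth mean-zero solutions $z$ of \eqref{lin}, compactly supported in $Q$, such that $X+z$ takes values in $\cU$ and $\int_Q\dist(X+z,K)\,dx$ is arbitrarily small. Each such $z$ also serves for all states near $X$.

Let $\mathcal W_0$ be the set of smooth $\mathbb Z^3$-periodic solutions of \eqref{lin} with values in $\cU$. The range of $w\in\mathcal W_0$ is compact, so finitely many $z$ serve for all its values. Adding rescaled copies of them to $w$ on fine grids, we obtain
\begin{equation}\label{pert}
w_l\in\mathcal W_0,\qquad w_l\overset{*}{\rightharpoonup}w,\qquad\int_Q\dist(w_l,K)\,dx\to0 .
\end{equation}

\smallskip
\emph{Step 3. Exact solutions.} We use the Baire category argument of \cite{Ki,DS}. The weak-$*$ closure $\mathcal W$ of $\mathcal W_0$ is compact and metrizable, and it consists of solutions of \eqref{lin}. By a diagonal argument, \eqref{pert} holds for every $w\in\mathcal W$. The inclusion $\mathcal W\to L^2(Q)$ is a pointwise limit of continuous maps, namely mollifications, so its points of continuity are dense. At such a point, the convergence in \eqref{pert} is strong, and hence $w\in K$ a.e.

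For a small $\sigma>0$, the field
$$
w_0=Y_{\lambda_0}+\big(0,\,0,\,\sigma\sin(2\pi x_1)\,\be_2\otimes\be_2,\,0\big)
$$
belongs to $\mathcal W_0$. Choose $K$-valued $w^\ve\in\mathcal W$ with $w^\ve\overset{*}{\rightharpoonup}w_0$. They define irrotational weak solutions $(\rho^\ve,u^\ve,p^\ve)$ of \eqref{euler}, where we set all three functions to zero if $w^\ve=0$. The velocities converge weakly to a constant. By the div-curl lemma for $m^\ve\cdot u^\ve$, the pressures $p^\ve=P(w^\ve)$ converge weakly to the nonconstant function $P(w_0)$. This proves (iii). Assertions (i) and (ii) follow once we know that $w^\ve\ne0$ a.e.

\smallskip
\emph{Step 4. The vacuum set is null.} We use the reverse H\"older inequality of Fabes-Stroock \cite{FS}. If $(a_{ij})$ is smooth, symmetric, and uniformly elliptic on $\R^3$, and $y\ge0$ solves $\partial_i\partial_j(a_{ij}y)=0$, then, on every ball $\mathbb B$,
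\begin{equation}\label{RH}
\Big(\frac1{|\mathbb B|}\int_{\mathbb B}y^{3/2}\,dx\Big)^{2/3}\le\frac C{|\mathbb B|}\int_{\mathbb B}y\,dx,
\end{equation}
where $C$ depends only on the ellipticity constants.

Let $y=\tr T^\ve$, which is not identically zero for small $\ve$. We have $(N^4+3)^{-1}yI\le T^\ve\le yI$ and $\partial_i\partial_jT^\ve_{ij}=0$. Both properties are preserved by convolution with a Gaussian, which makes $y$ smooth and positive. Apply \eqref{RH} with $(a_{ij})$ the quotient of the mollified tensor by its trace, and pass to the limit. Then \eqref{RH} holds for $y$.

By H\"older's inequality, the ratio $|\{y>0\}\cap\mathbb B|/|\mathbb B|$ is either $0$ or at least $C^{-3}$. It depends continuously on the ball and is not always zero, so it is always at least $C^{-3}$. Thus $\{y=0\}$ has no density point and is null. Theorem \ref{counter} is proved. \qed

\begin{remark}
These flows satisfy every hypothesis of \cite[Theorems 2.1 and 2.3]{CHW} except \eqref{conv}, and all their residuals vanish. By Theorem \ref{main}, they violate both (T.1) and (T.2). Like those theorems, Theorem \ref{counter} involves neither an entropy inequality nor a positive lower bound for the density. We do not know whether a counterexample exists under these additional requirements.
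\end{remark}

\end{document}
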